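\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Fix}{Fix}

\title[Measured foliations at infinity]{Non-uniqueness and non-filling for measured foliations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each end of a quasi-Fuchsian manifold carries a holomorphic quadratic differential, the Schwarzian derivative of its uniformization, and hence a measured foliation. Schlenker asked whether these two foliations determine the manifold and whether they fill the surface, as the bending laminations of the convex core do. We show that both answers are negative. In every genus there is a filling pair all of whose small multiples are realized by at least three manifolds near the Fuchsian locus, which disproves a conjecture of Choudhury. The number of realizations is unbounded as the genus grows. Moreover, for every $K>1$ and every sufficiently large genus, there is a $K$-quasi-Fuchsian manifold whose two foliations have a closed leaf in common. The first proof rests on a degeneracy of extremal length at differentials with zeros of even order. The second starts from two meromorphic differentials with closed trajectories whose sum has a double pole with real residue.
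\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hubbard and Masur (\cite{HM}), a holomorphic quadratic differential on a fixed closed Riemann surface can be recovered from its horizontal measured foliation. Gupta and Wolf (\cite{GW}) showed that this remains true in the presence of double poles, once the residues are prescribed. When the Riemann surface is also unknown, two foliations are needed: by a theorem of Gardiner and Masur (\cite{GM}), the horizontal and vertical foliations fill the surface, and together they determine both the complex structure and the differential. This article concerns a nonlinear version of the last statement, which has been proposed as a way of parametrizing hyperbolic $3$-manifolds.

Let $S$ be a closed oriented surface of genus $g\geq 2$. Let $\QF(S)$ be the space of marked quasi-Fuchsian manifolds homeomorphic to $S\times\R$, and $\MF$ the space of measured foliations on $S$. A pair $(F_+,F_-)$ \textit{fills} if $i(F_+,F)+i(F_-,F)>0$ for every non-zero $F\in\MF$. For a simply connected hyperbolic domain $D$ in the Riemann sphere, let $\sigma_D$ be the Schwarzian derivative of a conformal map from $D$ onto a round disk.

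\begin{defn}[Foliations at infinity]
Let $M=\mathbb{H}^3/\Gamma$ be quasi-Fuchsian, with domain of discontinuity $\Omega_+\sqcup\Omega_-$. The differentials $\sigma_{\Omega_\pm}$ descend to holomorphic quadratic differentials $\sigma_\pm$ on $\Omega_\pm/\Gamma$. Their horizontal foliations $F_\pm(M)\in\MF$ are the \textit{measured foliations at infinity} of $M$.
\end{defn}

These foliations vanish exactly when $M$ is Fuchsian. They were introduced by Schlenker (\cite{Sch1}), who observed that they enter the variation of the renormalized volume just as the bending laminations enter the variation of the dual volume of the convex core. The bending laminations are now well understood. If $M$ is not Fuchsian, they fill (see \cite{BO}), and they determine $M$, as conjectured by Thurston and proved by Dular and Schlenker (\cite{DS}). Schlenker asked whether the foliations at infinity have the same two properties (see \S3.8 of \cite{Sch1} and \S7 of \cite{Sch2}).

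There are positive results in both directions. Following Bonahon's treatment of small bending laminations (\cite{Bon}), Choudhury (\cite{Cho}) proved that if $(F_+,F_-)$ is a filling pair of \textit{arational} foliations (all singularities are three-pronged and there are no saddle connections), then for small $t>0$ the pair $(tF_+,tF_-)$ is realized by exactly one manifold near the Fuchsian locus. He conjectured that this holds for every filling pair (\S1.1 of \cite{Cho}). Choudhury and Markovi\'c (\cite{CM}) proved the existence part of that conjecture, and showed that the foliations at infinity fill when $M$ is close to being Fuchsian.

We answer both questions in the negative.

\begin{thm}\label{A}
In every genus $g\geq 2$ there are a filling pair $(F_+,F_-)$ and a Fuchsian manifold $M_0$ with the following properties.
\begin{itemize}
\item For all sufficiently small $t>0$, at least three points of $\QF(S)$ have foliations at infinity $(tF_+,tF_-)$. They converge to $M_0$ as $t\to0$, and they are not all isometric.
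\item The point $M_0$ lies in the closure of an open subset of $\QF(S)$, each point of which has the same foliations at infinity as some other point of $\QF(S)$.
\end{itemize}
If $g=2p+1$ for an odd prime $p$, then three can be replaced by $p+1$.
\end{thm}

A manifold is \textit{$K$-quasi-Fuchsian} if its group is conjugate to a Fuchsian group by a $K$-quasiconformal homeomorphism of the sphere.

\begin{thm}\label{B}
For every $K>1$ there is a $g_0$ such that in each genus $g\geq g_0$ there is a $K$-quasi-Fuchsian manifold $M$, not Fuchsian, for which $F_+(M)$ and $F_-(M)$ both contain a cylinder of closed leaves homotopic to the same simple closed curve. In particular, the foliations at infinity of $M$ do not fill.
\end{thm}

\textit{Remarks.} (i) The open set in Theorem \ref{A} contains manifolds whose foliations are both arational (see the end of \S5). This is consistent with \cite{Cho}, where the bound on $t$ depends on the pair.

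(ii) By Theorem \ref{B}, no bound on $K$ that is independent of the genus can replace the neighborhood of the Fuchsian locus in \cite{CM}. We do not estimate $g_0$, and we do not know whether filling can fail in genus two.

\medskip

For the proof of Theorem \ref{A}, we use Schlenker's formula to regard the manifolds with given foliations as the critical points of the sum of the renormalized volume and two extremal lengths. We choose a pair of foliations with a finite symmetry group, and show that the symmetric critical point is not a minimum. There are two ingredients. First, at a differential whose zeros have even order, extremal length exceeds a Hodge norm only by a term that vanishes to second order (Proposition \ref{contact}). So it does not resist deformations that fix the absolute periods. Second, along such deformations the problem is governed by a Weil--Petersson norm, whose second derivative has the destabilizing sign when the surface consists of long cylinders (Proposition \ref{convex}). The first ingredient is proved by cutting off a variation near the zeros. This device was used by Markovi\'c, Sagman and Smillie (\cite{MSS}) to find unstable minimal surfaces in products of $\R$-trees. For deformations that fix absolute periods, see \cite{McM}.

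The proof of Theorem \ref{B} is independent. To first order near a round circle, the differentials $\sigma_+$ and $\sigma_-$ are negatives of each other, so their foliations are transverse. We use a rapidly oscillating curve, in the manner of Nash's construction of isometric embeddings (\cite{Nash}). Away from the curve the first order term is then exponentially small, and the second order terms take over. These can approximate any two symmetric meromorphic differentials on $\C^\ast$ whose sum has, at the origin, a double pole with real residue. A short construction (Lemma \ref{laurent}) shows that two such differentials can both have closed trajectories around the origin. Finally, we approximate the curve by limit sets of surface groups.

\section{Preliminaries}

Let $\T$ be the Teichm\"uller space of $S$. We write the hyperbolic metric of $X\in\T$ as $\rho|dz|$, and give $\T$ the Weil--Petersson metric, with $\|\mu\|^2=\int_X|\mu|^2\rho^2$ for a harmonic Beltrami differential $\mu$. For a holomorphic quadratic differential $q$, the covector $\mu\mapsto 2\Re\int_X q\mu$ then has squared norm $4\int_X|q|^2\rho^{-2}$. We refer to \cite{Leh} for standard facts on quasiconformal maps and Schwarzian derivatives.

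\subsection{Extremal length}
For $F\in\MF$ and $X\in\T$, let $q_F(X)$ be the holomorphic quadratic differential on $X$ with horizontal foliation $F$. The \textit{extremal length} of $F$ is $E_F(X)=\int_X|q_F(X)|$, so that $E_{tF}=t^2E_F$. We need the following known results.

\begin{thm}\label{ext}
\begin{itemize}
\item[(a)] {\rm(\cite{Ker}, \cite{Gar})} $E_F(X)$ is continuous in $(F,X)$. It is $C^1$ in $X$, with $dE_F(\mu)=2\Re\int_X q_F(X)\mu$.
\item[(b)] {\rm(\cite{Gar}, \cite{Wolf})} If a foliation in the class $F$ is defined by a closed $1$-form $\beta$, given up to sign, then $E_F(X)\leq\int_X\beta\wedge\ast\beta$.
\item[(c)] {\rm(\cite{GM})} The horizontal and vertical foliations $F_+,F_-$ of a non-zero holomorphic quadratic differential on $X_0$ fill, and $E_{F_+}+E_{F_-}$ attains its minimum on $\T$ at $X_0$ and nowhere else.
\end{itemize}
\end{thm}

Part (b) expresses the fact that the harmonic map to the $\R$-tree dual to $F$ has least energy.

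\subsection{Renormalized volume}
By simultaneous uniformization we identify $\QF(S)$ with $\T\times\T$. The point $(X,Y)$ has conformal boundary $X\sqcup\overline{Y}$, and the diagonal is the Fuchsian locus. Taking the complex conjugate of $\sigma_-$ does not change its horizontal foliation, and in this way we regard $\sigma_-$ as a differential on $Y$.

\begin{thm}[\cite{TT}, \cite{KS}; see also \cite{Sch1}]\label{vol}
There is a smooth function $V$ on $\T\times\T$ that vanishes on the diagonal and satisfies
\[
dV(\mu,\nu)=-2\Re\int_X\sigma_+\mu-2\Re\int_Y\sigma_-\nu .
\]
It is a constant multiple of the renormalized volume, and depends only on the isometry class of the manifold.
\end{thm}

The Ahlfors--Weill formula (\cite{AW}) says that at a point of the diagonal, the derivative of $\sigma_+$ in a direction $(0,\nu)$, with $\nu$ harmonic, is $\frac12\rho^2\bar\nu$. Since $\sigma_+$ vanishes on the diagonal, its derivative in the direction $(\mu,\nu)$ is $\frac12\rho^2(\bar\nu-\bar\mu)$. The same holds for $\sigma_-$ with $\mu$ and $\nu$ exchanged. Thus, along the diagonal,
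\begin{equation}\label{hess}
V=0,\qquad dV=0,\qquad \operatorname{Hess}V\big((\mu,\nu),(\mu,\nu)\big)=\|\mu-\nu\|^2 .
\end{equation}

\begin{lem}\label{crit}
The manifold $(X,Y)$ has foliations at infinity $(F_+,F_-)$ if and only if it is a critical point of $V(X,Y)+E_{F_+}(X)+E_{F_-}(Y)$.
\end{lem}

\begin{proof}
By Theorems \ref{ext}(a) and \ref{vol}, the differential of this function vanishes exactly when $\sigma_+=q_{F_+}(X)$ and $\sigma_-=q_{F_-}(Y)$.
\end{proof}

\section{Differentials with zeros of even order}

\subsection{Extremal length and the Hodge norm}
A holomorphic quadratic differential whose zeros have even order can be written as $\omega^2$. Here $\omega$ is a holomorphic $1$-form with values in $L\otimes\C$, where $L$ is a flat real line bundle on $S$ with holonomy in $\{\pm1\}$.

\begin{defn}[Hodge norm]
For $\xi\in H^1(S,L)$ and $X\in\T$, let $\omega_X$ be the holomorphic form on $X$ whose imaginary part represents $\xi$. We set
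\[
H_\xi(X)=\int_X|\omega_X^2|=\int_X\Im\omega_X\wedge\ast\Im\omega_X .
\]
\end{defn}

The function $H_\xi$ is smooth on $\T$. A harmonic form minimizes energy in its class, so it can be held fixed when computing the first derivative. This gives the classical formula
\begin{equation}\label{dH}
dH_\xi(\mu)=2\Re\int_X\omega_X^2\,\mu .
\end{equation}

\begin{prop}\label{contact}
Suppose that $q_F(X)=\omega^2\neq0$, and let $\xi=[\Im\omega]$. Then $E_F$ and $H_\xi$ have the same value and the same differential at $X$. Moreover, for any smooth path $X_\delta$ in $\T$ that passes through $X$ at $\delta=0$,
\[
E_F(X_\delta)\leq H_\xi(X_\delta)+o(\delta^2).
\]
\end{prop}

\begin{proof}
The first statement follows from Theorem \ref{ext}(a) and (\ref{dH}).

Represent the path by a smooth family of complex structures on $S$, and let $\alpha=\Im\omega$. The harmonic representative of $\xi$ on $X_\delta$ is $\alpha_\delta=\alpha+df_\delta$, where $f_\delta$ is a section of $L$ that depends smoothly on $\delta$, with $f_0=0$. Hence $\|f_\delta\|_{C^1}\leq C|\delta|$.

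Fix a smooth function $\chi$ that equals $1$ near the zeros of $\omega$, and put
\[
\beta_r=\alpha+r\,d\big((1-\chi)f_\delta\big),\qquad 0\leq r\leq1 .
\]
These forms equal $\alpha$ on a fixed neighborhood of the zeros. For small $\delta$ they vanish nowhere else. So there are smooth vector fields $Z_r$, equal to zero near the zeros of $\omega$, with $\beta_r(Z_r)=-(1-\chi)f_\delta$. By Cartan's formula, the isotopy that they generate pulls $\beta_r$ back to $\alpha$. Therefore $\beta_1=\alpha_\delta-d(\chi f_\delta)$ defines a foliation in the class $F$.

Harmonic forms are orthogonal to exact forms, so Theorem \ref{ext}(b) gives
\[
E_F(X_\delta)\leq H_\xi(X_\delta)+\|d(\chi f_\delta)\|^2_{L^2(X_\delta)}\leq H_\xi(X_\delta)+C'\delta^2\|\chi\|^2_{W^{1,2}},
\]
with $C'$ independent of $\chi$. A finite subset of a surface has zero capacity, so $\|\chi\|_{W^{1,2}}$ can be made as small as we like.
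\end{proof}

\subsection{Pillowcase covers}\label{covers}
For $c>0$, take the cylinder $(\R/c\Z)\times[0,1]$, with coordinate $z=x+iy$, and fold each boundary circle by $x\mapsto-x$. The result is a sphere with a \textit{bottom edge} and a \textit{top edge}. The differential $dz^2$ has four simple poles, at the endpoints of these edges. Choose standard generators $\gamma_1,\dots,\gamma_4$ for the fundamental group of the complement of the poles, with $\gamma_1\gamma_2\gamma_3\gamma_4=1$, so that $\gamma_1,\gamma_2$ lie in the lower half and $\gamma_3,\gamma_4$ in the upper half. The square root of $dz^2$ has monodromy $-1$ along each $\gamma_j$.

We use two regular branched covers $X_0$ of this sphere. In each we single out a subgroup $G_0$ of the deck group $G$.

\begin{itemize}
\item[(I)] $G=\Z/4$, the $\gamma_j$ are sent to $1,-1,2,2$, and $G_0$ is trivial.
\item[(II)] $G=\langle \mathsf a,\mathsf b\mid \mathsf a^p=\mathsf b^4=1,\ \mathsf b\mathsf a\mathsf b^{-1}=\mathsf a^{-1}\rangle$ for an odd prime $p$. The $\gamma_j$ are sent to $\mathsf b,\mathsf b^{-1},\mathsf a\mathsf b,(\mathsf a\mathsf b)^{-1}$, which all have order four, and $G_0=\langle\mathsf b\rangle$.
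\end{itemize}

By the Riemann--Hurwitz formula, the genus of $X_0$ is $2$ in case (I) and $2p+1$ in case (II). The pullback $q$ of $dz^2$ has a double zero at each point of local degree four, and no other zeros or poles. So $q=\omega^2$ for a flat bundle $L$ as above.

Let $\Theta$ be the horizontal critical graph of $q$. It is the preimage of the bottom edge in case (I), and of both edges in case (II). Its complement is a union of horizontal cylinders $C_j$ of circumference $c$ and height $h$, where $h=2$ in case (I) and $h=1$ in case (II). On each $C_j$ we trivialize $L$ and write $\omega=dx+i\,dy$, with $0<y<h$.

\begin{lem}\label{section}
There is a smooth section $f$ of $L$ such that:
\begin{itemize}
\item[(a)] $f$ is flat on the $\frac14$-neighborhood of $\Theta$, and on each $C_j$ it is a function of $y$ alone that does not depend on $c$;
\item[(b)] the numbers $k_j=\int_0^hf'(y)\,dy$, one for each $C_j$, are not all zero;
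\item[(c)] for all real $\delta$, the form $\omega_\delta=\omega+i\delta\,df$ is preserved up to sign by $G_0$.
\end{itemize}
\end{lem}

\begin{proof}
In case (I), the non-trivial character $G\to\{\pm1\}$ agrees with the monodromy of the square root on $\gamma_1$ and $\gamma_2$. Hence $L$ has a non-zero flat section on the $\frac14$-neighborhood of $\Theta$. Extend it across each cylinder as a function of $y$. If all the $k_j$ were zero, this section would have a flat extension to $S$. But $L$ is not trivial, since the loop $\gamma_1^2\gamma_3$ lifts to $X_0$ and has monodromy $-1$.

In case (II), the character $\mathsf a\mapsto1$, $\mathsf b\mapsto-1$ takes the value $-1$ on every $\gamma_j$. So $L$ is trivial and $\mathsf b^\ast\omega=-\omega$. The components of $\Theta$ over the bottom edge correspond to the cosets of $\langle\mathsf b\rangle$. The component $\Theta_0$ corresponding to $\mathsf a\langle\mathsf b\rangle$ is moved by $\mathsf b$ and preserved by $\mathsf b^2$. Let $f_0$ be a smooth function of the distance to $\Theta_0$, equal to $1$ up to distance $\frac14$ and to $0$ beyond distance $\frac34$. Put $f=f_0-f_0\circ\mathsf b$. Then $f\circ\mathsf b=-f$, and $k_j=\pm1$ for the cylinders adjacent to $\Theta_0$.
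\end{proof}

Let $F_+$ and $F_-$ be the horizontal and vertical foliations of $q$. We write $E_\pm=E_{F_\pm}$ and $H_\pm=H_{\xi_\pm}$, where $\xi_+=[\Im\omega]$ and $\xi_-=[\Re\omega]$. The group $G$ acts on $\T$ by mapping classes, and it preserves these four functions because it preserves $q$.

\begin{defn}[The model family]
For $A\in\mathrm{GL}_2^+(\R)$ and small $\delta\in\R$, let $A\omega_\delta$ be the form obtained by applying $A$ to the real and imaginary parts of $\omega_\delta$. Let $X(A,\delta)\in\T$ be the Riemann surface on which $A\omega_\delta$ is holomorphic.
\end{defn}

The Beltrami coefficient of $X(A,\delta)$ relative to $X_0=X(I,0)$ depends smoothly on $(A,\delta)$ in $L^\infty$. So $X(A,\delta)$ is a smooth function of $(A,\delta)$.

\begin{lem}\label{family}
\begin{itemize}
\item[(a)] The fixed set $\Fix(G)\subset\T$ consists of the points $X(A,0)$. Those near $X_0$ can be obtained with $A$ near $I$.
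\item[(b)] Proposition \ref{contact} applies to $(E_+,H_+)$ and to $(E_-,H_-)$ at every point of $\Fix(G)$.
\item[(c)] $X(A,\delta)$ lies in $\Fix(G_0)$, and $H_\pm(X(A,\delta))$ do not depend on $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\Fix(G)$ is the Teichm\"uller space of the quotient sphere with its four marked points. The affine deformations of the pillowcase identify this space with $\C^\ast\backslash\mathrm{GL}_2^+(\R)$, which gives (a).

Each of $\Im\omega_\delta$ and $\Re\omega_\delta$ is the imaginary part of a form $\lambda A\omega_\delta$, where $\lambda\in\C^\ast$ depends only on $A$. Taking $\delta=0$ gives (b). For any $\delta$, it follows that $\Im\omega_\delta$ and $\Re\omega_\delta$ are the harmonic representatives of $\xi_+$ and $\xi_-$ on $X(A,\delta)$. Their energies are $|\lambda|^2\det A\int_S\Re\omega_\delta\wedge\Im\omega_\delta$, and this integral depends only on the cohomology classes. Together with Lemma \ref{section}(c), this proves (c).
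\end{proof}

\subsection{A convexity property}
Define a smooth function on $\T$ by $N=\frac14\|dH_-\|^2$. By (\ref{dH}),
\[
N(X(I,\delta))=\int_S\rho^{-2}\,dA,
\]
where $dA$ is the area form of the flat metric $|\omega_\delta|$, and $\rho|\omega_\delta|$ is the hyperbolic metric.

\begin{prop}\label{convex}
If $c$ is small enough, then $\frac{d^2}{d\delta^2}N(X(I,\delta))>0$ at $\delta=0$.
\end{prop}

\begin{proof}
Let $\delta$ range over a fixed compact interval about $0$ on which $|\delta f'|\leq\frac12$. On $C_j$ the flat metric is $dx^2+(1+\delta f'(y))^2dy^2$, so this cylinder now has height $h_j=h+\delta k_j$. We show that
\begin{equation}\label{cubic}
\frac1c\,N(X(I,\delta))\longrightarrow\frac1{2\pi^2}\sum_j(h+\delta k_j)^3\qquad\text{as }c\to0,
\end{equation}
in the $C^2$ topology for functions of $\delta$. The second derivative of the limit at $0$ is $3\pi^{-2}h\sum k_j^2>0$, so this will prove the proposition. Constants below do not depend on $\delta$ or on the small parameter $c$.

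We first claim that $\rho\geq b/c$ on $\Theta$, for some $b>0$. Let $W$ be the $c$-neighborhood of a component of $\Theta$, rescaled by $1/c$. It is a flat surface that does not depend on $c$ or $\delta$. Its fundamental group is non-abelian, and injects into that of $S$. So the inclusion of $W$ in $X(I,\delta)$ lifts to a univalent self-map of the unit disk, which we normalize to fix the origin. By Hurwitz's theorem, any limit of such maps is univalent or constant. If it were constant, two fixed non-commuting loops with a common base point would become arbitrarily short in the hyperbolic metric, contrary to the Margulis lemma. Hence the derivatives of these maps are bounded below on compact sets, and the claim follows.

Now let $v\in(0,h_j)$ be the flat height on $C_j$. For $\eta\geq0$, let
\[
\rho_\eta(v)=\frac{\pi}{(h_j+2\eta)\sin\dfrac{\pi(v+\eta)}{h_j+2\eta}}
\]
be the hyperbolic density of the cylinder extended by $\eta$ at both ends. The Schwarz lemma gives $\rho\leq\rho_0$. If $\eta=2c/b$, then $\rho_\eta\leq\pi/(2\eta)<\rho$ on the boundary of $C_j$. The maximum principle for the equation $\Delta\log\rho=\rho^2$ then gives
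\begin{equation}\label{sandwich}
\rho_{2c/b}\leq\rho\leq\rho_0\qquad\text{on }C_j .
\end{equation}
Thus $\rho^{-2}\to\rho_0^{-2}$ uniformly. Since $\int_0^{h_j}\rho_0^{-2}\,dv=h_j^3/(2\pi^2)$, the convergence (\ref{cubic}) holds pointwise.

It remains to bound three derivatives of the left side of (\ref{cubic}). Let $u=\log\rho$, and let $\Delta_\delta$ be the flat Laplacian, so that $\Delta_\delta u=e^{2u}$ away from the zeros. For $k\geq1$ the function $u_k=\partial_\delta^ku$ is smooth on all of $S$, because $\omega_\delta=\omega$ near the zeros. Put $u_0=u$. Differentiating the equation $k$ times gives
\begin{equation}\label{diff}
(\Delta_{\rm hyp}-2)u_k=P_k(u_1,\dots,u_{k-1})-e^{-2u}\sum_{l=0}^{k-1}\binom kl(\partial_\delta^{k-l}\Delta_\delta)u_l,
\end{equation}
where $\Delta_{\rm hyp}$ is the hyperbolic Laplacian and $P_k$ is a universal polynomial. The sum is supported where $\frac14\leq y\leq h-\frac14$.

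On the universal cover $\R\times(0,h)$ of a cylinder, the coefficients of $\Delta_\delta$ do not depend on $c$. By (\ref{sandwich}) and interior elliptic estimates, $u$ and its derivatives in $x$ and $y$ are uniformly bounded when $y$ is confined to a compact subinterval of $(0,h)$. Suppose that the same is true of $u_1,\dots,u_{k-1}$, and that these functions are uniformly bounded on $S$. Then the right side of (\ref{diff}) is uniformly bounded on $S$, and the maximum principle bounds $u_k$ on $S$. Interior estimates then bound its derivatives on the same substrips. By induction, $u_1$, $u_2$ and $u_3$ are uniformly bounded. Finally,
\[
\frac1c\,N(X(I,\delta))=\frac1c\sum_j\int_{C_j}e^{-2u}(1+\delta f')\,dx\,dy,
\]
and $e^{-2u}$ is bounded by (\ref{sandwich}). So this function of $\delta$ is bounded in $C^3$, and the convergence in (\ref{cubic}) holds in $C^2$.
\end{proof}

\section{Model domains and double poles}

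In this section we prove an analogue of Theorem \ref{B} in which the surface group is replaced by the group generated by reflections in two concentric circles.

\begin{defn}[Crossing arc]
Let $\phi$ be a holomorphic quadratic differential on a plane domain. A \textit{crossing arc} between two disjoint smooth curves is a compact arc of a horizontal trajectory, free of zeros, that joins one curve to the other, meets them only at its endpoints, and is transverse to them there.
\end{defn}

By continuous dependence for ordinary differential equations, a crossing arc persists when $\phi$ is changed slightly on a neighborhood of the arc and the two curves are moved slightly in the $C^1$ sense. It is not affected when $\phi$ is multiplied by a positive constant.

\subsection{A pair of meromorphic differentials}

\begin{lem}\label{laurent}
There are Laurent polynomials $a_+,a_-$ with real coefficients such that
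\begin{itemize}
\item[(a)] each of the differentials $\phi_\pm=a_\pm(\zeta)\,d\zeta^2/\zeta^2$ has a crossing arc between the positive and negative real axes, lying in the upper half of the punctured unit disk;
\item[(b)] $a_++a_-$ is a polynomial with positive constant term.
\end{itemize}
\end{lem}

By symmetry, (a) says that both differentials have a closed trajectory around the origin. By (b), their sum has a double pole there with real residue, so its trajectories run into the origin. In the language of \cite{GW}, the sum has a radial center.

\begin{proof}
The substitution $w=i\cos\theta$ turns $\psi=-dw^2/(w^2+1)$ into $d\theta^2$. So the ellipses with foci $\pm i$ are horizontal trajectories of $\psi$. Consider the real polynomial
\[
P(w)=2w-2w^2+w^3-w^4,\qquad P(iy)=(2y^2-y^4)+i(2y-y^3).
\]
For $y\in[-1,1]$, the real part of $P(iy)$ determines $|y|$, and the imaginary part has the sign of $y$. The derivatives of the two parts have no common zero. Hence $P$ is univalent on the interior $U$ of a thin ellipse with foci $\pm i$. Note that
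\[
P(0)=0,\qquad P(\pm i)=1\pm i,\qquad P'(\pm i)=-1 .
\]
Define
\[
\phi_1=-\frac{d\zeta^2}{(\zeta-1)^2+1}\ \text{ on }\C,\qquad \phi_2=P_\ast\psi\ \text{ on }P(U).
\]
Both have simple poles at $1\pm i$. Since $P'(\pm i)=-1$, their polar parts are opposite, so $\phi_1+\phi_2$ is holomorphic on $P(U)$.

Let $\Lambda=P([-i,i])$. A large ellipse $c_1$ with foci $1\pm i$ is a trajectory of $\phi_1$. The image $c_2$ under $P$ of an ellipse in $U$ with foci $\pm i$ is a trajectory of $\phi_2$. Both curves surround $\Lambda$, which contains $0$, and both are symmetric about the real axis. So their upper halves are crossing arcs between the positive and negative real axes.

By Runge's theorem, $\phi_1$ is a locally uniform limit on $\C\setminus\Lambda$ of differentials $\phi_+$ whose coefficients are Laurent polynomials. Likewise, $\phi_1+\phi_2$ is a locally uniform limit on $P(U)$ of polynomial differentials $\beta$. By symmetry we can take all coefficients to be real. Put
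\[
\phi_-=\beta-\phi_++\eta\,\frac{d\zeta^2}{\zeta^2},\qquad\eta>0 .
\]
If the approximations are close and $\eta$ is small, then $\phi_+$ is close to $\phi_1$ near $c_1$, and $\phi_-$ is close to $\phi_2$ near $c_2$. So both have crossing arcs, and (b) holds. A real rescaling of $\zeta$ moves the arcs into the unit disk.
\end{proof}

\subsection{Complementary quasidisks}
Let $\mathbb{H}_\pm=\{w\in\C:\pm\Re w>0\}$.

\begin{prop}\label{domains}
There is an $R>1$ with the following property. For every $K>1$ there is a $K$-quasiconformal homeomorphism $\Psi$ of the sphere such that
\begin{itemize}
\item[(a)] $\Psi$ fixes $0,1,\infty$ and commutes with the reflections in the circles $|w|=1$ and $|w|=R$;
\item[(b)] $\sigma_{\Psi(\mathbb{H}_+)}$ and $\sigma_{\Psi(\mathbb{H}_-)}$ both have crossing arcs between these circles.
\end{itemize}
\end{prop}

\begin{proof}
We use the coordinate $z=x+iy=\log w$, in which $\mathbb{H}_+$ is the strip $|y|<\pi/2$. The index $\epsilon\in\{1,-1\}$ labels its boundary lines $y=\epsilon\pi/2$. We construct two perturbations of this strip, with Schwarzians close to multiples of $\phi_+$ and $\phi_-$, so that the mirror image of the second nearly fills the complement of the first.

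\medskip
\textit{The slowly varying terms.} For a large constant $\kappa$, put
\[
\zeta=e^{i\kappa(z+i\pi/2)},\qquad r=e^{-\kappa\pi},\qquad R=e^{\pi/\kappa}.
\]
Then $\zeta$ maps the rectangle $0<x<\pi/\kappa$, $|y|<\pi/2$ onto the upper half of the annulus $r<|\zeta|<1$. Write $a_\pm=\sum a_{\pm,k}\zeta^k$ for the functions of Lemma \ref{laurent}, and define
\[
m_\pm=\kappa^2a_{\pm,0},\qquad v_\pm(z)=i\sum_{k\neq0}\frac{\kappa\,a_{\pm,k}}{k(1+k^2\kappa^2)}\,\zeta^k .
\]
Primes will denote derivatives in $z$. Since $d\zeta^2/\zeta^2=-\kappa^2dz^2$, we have
\begin{equation}\label{linear}
(-m_\pm+v_\pm'-v_\pm''')\,dz^2=\phi_\pm .
\end{equation}
By Lemma \ref{laurent}(b), $m_++m_-$ is a fixed positive multiple of $\kappa^2$, while $v_++v_-=O(1/\kappa)$ on $|\zeta|\leq1$. We fix $\kappa$ so large that the annulus contains both crossing arcs, and that the two functions
\[
Q_\epsilon(x)=\frac\pi2(m_++m_-)-\epsilon\,\Im(v_++v_-)\Big(x+\frac{i\epsilon\pi}2\Big)
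\]
are positive. They are cosine polynomials in $\kappa x$. By the Fej\'er--Riesz theorem, $Q_\epsilon(x)=|B_\epsilon(e^{i\kappa x})|^2$ for polynomials $B_\epsilon$ with real coefficients.

\medskip
\textit{The oscillating term.} Let $n$ be a large integer and let $\tau=n^{-4}$. All estimates below are as $n\to\infty$. Put
\[
u(z)=\frac{i}{\sqrt{n\kappa}}\Big(\zeta^nB_{-1}(\zeta)+(\zeta/r)^{-n}B_1(\zeta/r)\Big).
\]
On the strip $|y|\leq\pi/2+1/n$, the $j$-th derivative of $u$ is $O(n^j)$. On each closed substrip of $|y|<\pi/2$, the function $u$ is exponentially small in $n$. On the lower boundary line we have $\zeta=e^{i\kappa x}$, and the second term of $u$ is exponentially small. On the upper line we have $\zeta=re^{i\kappa x}$, and the first term is exponentially small. Hence
\begin{equation}\label{osc}
\Im(\bar uu')=-\epsilon Q_\epsilon+O(1/n)\qquad\text{on }y=\epsilon\pi/2,
\end{equation}
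with the error measured in the $C^1$ norm. Now define
\[
f_\pm=z\pm\tau u+\tau^2\Big(v_\pm+\frac12uu'\Big)\quad\text{on}\quad\Sigma_\pm=\Big\{|y|<(1-\tau^2m_\pm)\frac\pi2\Big\}.
\]
Since $f_\pm'=1+O(\tau n)$, these maps are univalent for large $n$. The image $f_\pm(\Sigma_\pm)$ is the region between two graphs $y=y_\pm^\epsilon(x)$, which converge in $C^1$ to the lines $y=\epsilon\pi/2$. Each of $u$, $v_\pm$ and $uu'$ is $i$ times a real Laurent polynomial in $\zeta$. Therefore $f_\pm$ commutes with the reflections in the lines $x=0$ and $x=\pi/\kappa$.

\medskip
\textit{The Schwarzians.} Let $D_\pm=\exp f_\pm(\Sigma_\pm)$. The map
\[
e^{f_\pm(z)}\longmapsto e^{z/(1-\tau^2m_\pm)}
\]
takes $D_\pm$ conformally onto a half-plane. By the chain rule for the Schwarzian derivative $\mathcal S$, the pullback of $\sigma_{D_\pm}$ to $\Sigma_\pm$ is
\[
\Big(-\frac1{2(1-\tau^2m_\pm)^2}+\frac12(f_\pm')^2-\mathcal Sf_\pm\Big)dz^2 .
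\]
On a fixed neighborhood of the crossing arc of $\phi_\pm$, the terms that involve $u$ are exponentially small. So by (\ref{linear}), on that neighborhood,
\begin{equation}\label{schw}
(\exp f_\pm)^\ast\sigma_{D_\pm}=\tau^2\phi_\pm+o(\tau^2).
\end{equation}

\medskip
\textit{Matching the boundaries.} The boundary point of $\Sigma_\pm$ with abscissa $x$ is sent to a point with abscissa $x\pm\tau\Re u+O(\tau^2n)$. Inverting this relation and using Taylor's formula, we find
\begin{align*}
y_\pm^\epsilon={}&\frac{\epsilon\pi}2\pm\tau\Im u\\
&+\tau^2\Big(-\frac{\epsilon\pi}2m_\pm+\Im v_\pm+\frac12\Im(uu')-\Re u\,\Im u'\Big)+O(\tau^3n^3).
\end{align*}
Here the functions on the right are evaluated at $x+i\epsilon\pi/2$, and the error is measured in the $C^1$ norm. We have $\Im(uu')-2\Re u\,\Im u'=-\Im(\bar uu')$. Adding the two formulas and using (\ref{osc}) therefore gives, in $C^1$,
\begin{equation}\label{match}
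y_+^\epsilon+y_-^\epsilon-\epsilon\pi=-\tau^2\big(\epsilon Q_\epsilon+\Im(\bar uu')\big)+O(\tau^3n^3)=O(\tau^2/n).
\end{equation}

Let $D^\ast$ be the image under $\exp$ of the region between the graphs $y=\epsilon\pi-y_+^\epsilon(x)$. The reflection $w\mapsto-\bar w$ carries $D^\ast$ onto the complement of the closure of $D_+$.

By (\ref{match}), there is a quasiconformal map from $D_-$ onto $D^\ast$ with Beltrami coefficient $O(\tau^2/n)$: displace points vertically in the coordinate $z$, using a fixed cutoff function supported near the lines $y=\pm\pi/2$. We can take this map to be the identity on a fixed neighborhood of the crossing arc. Under the Riemann maps of $D_-$ and $D^\ast$, suitably normalized, it becomes a quasiconformal self-map of the disk. This self-map is within $O(\tau^2/n)$ of the identity, because normalized solutions of the Beltrami equation depend analytically on the coefficient. It is conformal on a neighborhood of the arc of definite size, so by Cauchy's estimates its Schwarzian is $O(\tau^2/n)$ near the arc. The chain rule now shows that $\sigma_{D^\ast}-\sigma_{D_-}=o(\tau^2)$ there.

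Thus (\ref{schw}) also holds with $D^\ast$ in place of $D_-$. For large $n$, it follows that the Schwarzians of $D_+$ and of its complementary domain both have crossing arcs between $|w|=1$ and $|w|=R$.

Finally, let $\Psi$ be the vertical displacement, formed with the same cutoff, that carries the lines $y=\epsilon\pi/2$ to the graphs of $y_+^\epsilon$. It satisfies (a), it maps $\mathbb{H}_+$ onto $D_+$, and its Beltrami coefficient is $O(\tau n)$. So it is $K$-quasiconformal for large $n$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Take one of the covers of \S\ref{covers}, and fix $c$ so that Proposition \ref{convex} holds. The pair $(F_+,F_-)$ fills by Theorem \ref{ext}(c). Let $M_0=(X_0,X_0)$ and $s=t^2$. By Lemma \ref{crit}, the manifolds with foliations at infinity $(tF_+,tF_-)$ are the critical points of the $G$-invariant $C^1$ function
\[
\Phi_s(X,Y)=V(X,Y)+sE_+(X)+sE_-(Y).
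\]
The argument has three steps.

\begin{itemize}
\item \textit{Step 1.} We obtain critical points near $M_0$ by minimizing $\Phi_s$ among the points fixed by a subgroup of $G$.
\item \textit{Step 2.} We show that the minimum for $G_0$ is strictly smaller than the minimum for $G$.
\item \textit{Step 3.} We count the resulting critical points, pass to other genera, and perturb the foliations.
\end{itemize}

\subsection{Step 1: Minimizers}
Let $B$ be a small compact Weil--Petersson ball centered at $X_0$. It is $G$-invariant. By (\ref{hess}), we may assume that $V\geq0$ on $B\times B$, with equality only on the diagonal.

\begin{lem}\label{minim}
Let $G'$ be a subgroup of $G$. As $s\to0$, the minimizers of $\Phi_s$ on $(B\cap\Fix(G'))^2$ converge to $M_0$. For small $s$ they are critical points of $\Phi_s$ on $\T\times\T$.
\end{lem}

\begin{proof}
At a minimizer $(X,Y)$ we have $\Phi_s(X,Y)\leq\Phi_s(M_0)$. Therefore
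\[
V(X,Y)=O(s),\qquad E_+(X)+E_-(Y)\leq E_+(X_0)+E_-(X_0).
\]
By the first estimate, any limit of minimizers lies on the diagonal. By the second and Theorem \ref{ext}(c), it equals $M_0$. For small $s$ the minimizers thus lie in the interior of $B\times B$. At such a point, $d\Phi_s$ is a $G'$-invariant covector that vanishes on all $G'$-invariant vectors. Averaging over $G'$ shows that it is zero.
\end{proof}

Choose a minimizer $M_s=(X_s,Y_s)$ for $G$, and a minimizer $M_s'$ for $G_0$.

\subsection{Step 2: The symmetric critical point is unstable}

\begin{lem}\label{unstable}
For all sufficiently small $s>0$, we have $\Phi_s(M_s')<\Phi_s(M_s)$.
\end{lem}

\begin{proof}
We first replace the extremal lengths by the Hodge norms, which are smooth. By (\ref{hess}) and the implicit function theorem, for $(s,X)$ near $(0,X_0)$ the function $Y\mapsto V(X,Y)+sH_-(Y)$ has a unique critical point $Y(s,X)$ near $X_0$. This point depends smoothly and $G$-equivariantly on $(s,X)$, and
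\[
Y(0,X)=X,\qquad\partial_sY(0,X)=-\nabla H_-(X).
\]
Put
\[
J_s(X)=V(X,Y(s,X))+sH_+(X)+sH_-(Y(s,X)).
\]
Then $J_0=0$ and $\partial_sJ_s(X)=H_+(X)+H_-(Y(s,X))$. Since $\|\nabla H_-\|^2=4N$, Taylor's formula gives
\begin{equation}\label{reduced}
J_s=s(H_++H_-)-2s^2N+s^3e_s,
\end{equation}
where $e_s(X)$ is smooth in $(s,X)$.

The points $X_s$ and $Y_s$ lie in $\Fix(G)$, where $E_\pm$ and $H_\pm$ have the same values and differentials, by Lemma \ref{family}(b). Since $M_s$ is a critical point of $\Phi_s$ close to $M_0$, it follows that
\[
Y_s=Y(s,X_s),\qquad J_s(X_s)=\Phi_s(M_s),\qquad dJ_s(X_s)=0 .
\]
By Lemma \ref{family}(a), we can write $X_s=X(A_s,0)$ with $A_s\to I$. Consider the path $\delta\mapsto X(A_s,\delta)$. By Lemma \ref{family}(c), the first term of (\ref{reduced}) is constant along it. So at $\delta=0$,
\[
\frac{d^2}{d\delta^2}J_s(X(A_s,\delta))=-2s^2\,\frac{d^2}{d\delta^2}N(X(A_s,\delta))+O(s^3).
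\]
By Proposition \ref{convex} and continuity in $A$, this is negative for all small $s>0$.

Fix such an $s$, and denote this second derivative by $-2\lambda$. The smooth path
\[
M(\delta)=\big(X(A_s,\delta),\,Y(s,X(A_s,\delta))\big)
\]
starts at $M_s$, and for small $\delta$ it lies in $(B\cap\Fix(G_0))^2$. Applying Proposition \ref{contact} to each of its coordinates, we obtain
\[
\Phi_s(M(\delta))\leq J_s(X(A_s,\delta))+o(\delta^2)=\Phi_s(M_s)-\lambda\delta^2+o(\delta^2).
\]
This is less than $\Phi_s(M_s)$ for small $\delta\neq0$.
\end{proof}

\subsection{Step 3: Conclusion}
By Lemma \ref{unstable}, the point $M_s'$ is not fixed by $G$. So its orbit has at least two points in case (I). In case (II), its stabilizer is a proper subgroup that contains the subgroup $G_0$ of prime index $p$, and the orbit has exactly $p$ points. The orbit and $M_s$ together give at least three, respectively $p+1$, critical points of $\Phi_s$. All of them converge to $M_0$.

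At a critical point, $\Phi_s$ equals $V+\int|\sigma_+|+\int|\sigma_-|$, which is an isometry invariant of the manifold. Hence $M_s$ and $M_s'$ are not isometric.

For an arbitrary genus $g$, pull back the manifolds of case (I) by an unbranched cover of degree $g-1$. The induced map of quasi-Fuchsian spaces is injective. It does not change the domains of discontinuity, so the foliations at infinity are pulled back. The pullbacks of $F_\pm$ are again the horizontal and vertical foliations of one differential, so they fill. By Theorem \ref{vol}, the function $\Phi_s$ is multiplied by the degree, and the inequality of Lemma \ref{unstable} is preserved. This proves the first assertion of the theorem in every genus.

We keep the same notation for the pulled-back objects, and choose a ball $B$ about $X_0$ as in Step 1. Lemma \ref{minim} for the trivial subgroup uses no symmetry. Together with Lemma \ref{unstable}, it shows that for small $s$,
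\begin{equation}\label{open}
\min_{B\times B}\Phi_s<\min_{\partial(B\times B)}\Phi_s\qquad\text{and}\qquad\min_{B\times B}\Phi_s<\Phi_s(M_s).
\end{equation}
For $M\in\QF(S)$, let $\Phi^M$ be the function of Lemma \ref{crit} for the foliations $F_\pm(M)$. It depends continuously on $M$, uniformly on $B\times B$, and $\Phi^{M_s}=\Phi_s$. So for all $M$ in an open neighborhood $\mathcal U_s$ of $M_s$, the inequalities (\ref{open}) hold with $(\Phi^M,M)$ in place of $(\Phi_s,M_s)$. A minimizer of $\Phi^M$ on $B\times B$ is then a critical point different from $M$, and it has the same foliations at infinity as $M$. The union of the sets $\mathcal U_s$ is the required open set. \qed

\medskip

\textit{Remark.} A manifold is determined by the pair $(X,\sigma_+)$. By invariance of domain, the map $M\mapsto(X,\sigma_+)$ to the bundle of quadratic differentials is open, and so is $M\mapsto(Y,\sigma_-)$. The differentials with simple zeros and no horizontal saddle connections form a residual set. By Baire's theorem, each $\mathcal U_s$ contains manifolds with both foliations arational, as stated in the introduction.

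\section{Proof of Theorem \ref{B}}

Fix $K>1$, and take $R$ and $\Psi$ from Proposition \ref{domains}. Let $\mu$ be the Beltrami coefficient of $\Psi$. It is invariant under the group $W$ generated by the reflections in $|w|=1$ and $|w|=R$. We enlarge $W$ to a cocompact reflection group, changing $\mu$ only on a small set.

\subsection{Step 1: Reflection groups}
For large $g$, choose $r=O(1/g)$ with
\[
\sqrt{1+r^2}+(g-1)\sqrt2\,r=\sqrt{R^2+r^2}.
\]
Consider the $2g$ circles of radius $r$ with centers
\[
\pm i\big(\sqrt{1+r^2}+j\sqrt2\,r\big),\qquad0\leq j\leq g-1 .
\]
Together with $|w|=1$ and $|w|=R$, they form a closed chain of $2g+2$ circles orthogonal to the imaginary axis. Consecutive circles are orthogonal, and the other pairs are disjoint. So the part of the annulus $1\leq|w|\leq R$ outside the small circles is a union $\Pi_g$ of two compact right-angled hyperbolic $(2g+2)$-gons, one in each half-plane $\mathbb{H}_\pm$. The reflections in the $2g+2$ circles generate a discrete group $W_g\supset W$, and $\Pi_g$ is a fundamental domain for its action on $\mathbb{H}_+\cup\mathbb{H}_-$.

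Send the generating reflections alternately to the two standard generators of $(\Z/2)^2$. The kernel $\Gamma_g$ of the resulting homomorphism has index four and preserves orientation. It is torsion-free, since the stabilizers of the sides and vertices inject into $(\Z/2)^2$. Each polygon has area $(g-1)\pi$, so $\Gamma_g$ is the Fuchsian group of a closed surface of genus $g$.

\subsection{Step 2: Convergence of the Schwarzians}
Let $\mu_g$ be the $W_g$-invariant Beltrami coefficient that equals $\mu$ on $\Pi_g$. Let $\Psi_g$ be the quasiconformal map with this coefficient that fixes $0$, $1$ and $\infty$. It is $K$-quasiconformal, and it conjugates $W_g$ to a group of M\"obius and anti-M\"obius transformations. Put
\[
\Gamma=\Psi_g\Gamma_g\Psi_g^{-1},\qquad\Omega_\pm=\Psi_g(\mathbb{H}_\pm).
\]
Then $M=\mathbb{H}^3/\Gamma$ is a $K$-quasi-Fuchsian manifold of genus $g$.

The coefficients $\mu_g$ and $\mu$ agree on all the $W$-translates of $\Pi_g$. Since $r\to0$, we have $\mu_g\to\mu$ almost everywhere as $g\to\infty$. Hence $\Psi_g\to\Psi$ uniformly on the sphere. By Carath\'eodory's kernel theorem, the normalized Riemann maps of $\Omega_\pm$ converge to those of $\Psi(\mathbb{H}_\pm)$. Therefore
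\[
\sigma_{\Omega_\pm}\longrightarrow\sigma_{\Psi(\mathbb{H}_\pm)}
\]
uniformly on compact subsets of $\Psi(\mathbb{H}_\pm)$.

\subsection{Step 3: The common closed leaf}
The map $\Psi_g$ conjugates the two generators of $W$ to reflections that exchange $0$ and $\infty$. Their mirrors are thus circles centered at $0$, with radii tending to $1$ and $R$. By Proposition \ref{domains} and the persistence of crossing arcs, for all large $g$ both $\sigma_{\Omega_+}$ and $\sigma_{\Omega_-}$ have a crossing arc between these two mirrors. In particular they are not zero, so $M$ is not Fuchsian.

The two reflections preserve $\Omega_\pm$, and hence preserve the horizontal line field of $\sigma_{\Omega_\pm}$. A trajectory that is transverse to a mirror is therefore perpendicular to it, and continues as its own mirror image. So the images of each crossing arc under the group generated by the two reflections join to form a complete trajectory without zeros. This trajectory is invariant under the product $\gamma$ of the two reflections.

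The element $\gamma^2$ lies in $\Gamma$. Hence the two trajectories project to regular closed leaves of $F_+(M)$ and $F_-(M)$, and an iterate of each leaf represents $\gamma^2$. A closed leaf is a simple closed curve, so it represents a primitive element of $\Gamma$. A non-trivial element of a surface group has only one primitive root, so the two leaves are homotopic to the same simple closed curve $\alpha$ on $S$. Finally, a regular closed leaf lies in a cylinder of closed leaves. Thus both foliations contain a cylinder with core curve $\alpha$, and $i(F_+(M),\alpha)=i(F_-(M),\alpha)=0$. \qed

\end{document}
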